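\documentclass[a4paper,12pt]{article}
\usepackage[margin=25.4mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainresult}{Main Result}
\newtheorem*{assumptionA}{Assumption A}

\newcommand{\R}{\mathbb R}
\newcommand{\calM}{\mathcal M}
\newcommand{\calP}{\mathcal P}
\newcommand{\calX}{\mathcal X}
\newcommand{\Ld}{\mathcal L^d}
\newcommand{\E}{\mathsf E}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfT}{\mathsf T}
\newcommand{\HK}{\mathsf{H\!K}}
\newcommand{\SHK}{\mathsf{S\!H\!K}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rmd}{\mathrm d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{\mathrm C^\infty_{\mathrm c}}
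\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}\ }

\begin{document}

\title{A short proof of the existence of EVI flows on\\
the Hellinger--Kantorovich and\\
Spherical Hellinger--Kantorovich spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Laschos and Mielke showed that geodesically semiconvex entropy functionals on
the Hellinger--Kantorovich space and on its spherical counterpart generate
flows satisfying the Evolutionary Variational Inequality (EVI), and that the
minimizing movement scheme converges to these flows. We give a short proof that
uses no density bounds, no local-angle condition and no error estimates for the
scheme. It rests on one geometric fact: along a Lipschitz curve, at almost every
time, the squared distance to nearby points is $1$-concave up to terms of higher
order. The proof treats both spaces at once and applies to every lower
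semicontinuous, geodesically semiconvex functional.
\end{abstract}

\noindent\emph{Keywords:} unbalanced optimal transport, gradient flows,
minimizing movements, infinitesimal concavity.

\section{Introduction}

Let $X\subset\R^d$ be compact and convex with nonempty interior. We write
$\calM(X)$ for the finite nonnegative Borel measures on $X$ and $\calP(X)$ for
those of mass one. The first set carries the Hellinger--Kantorovich distance
$\HK$ of \cite{CPSV18,KMV16,LMS18}, and the second carries the spherical
distance $\SHK$ of \cite{LaM19}. On these two spaces, Laschos and Mielke
\cite{LaM26} constructed the gradient flows of entropy functionals
\begin{equation}\label{eq:entropy}
 \E(\mu)=\int_X E(\rho)\dd x+E'_\infty\,\mu^s(X),\qquad
 \mu=\rho\Ld+\mu^s,\quad \mu^s\perp\Ld .
\end{equation}
Here $E:(0,\infty)\to\R$ is convex, $E(0)=E(0^+)$, and
$E'_\infty=\lim_{t\to\infty}E(t)/t$.

The notions involved make sense for a functional $\phi:\calX\to(-\infty,\infty]$
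on any metric space $(\calX,\sfd)$. We set $\dom\phi=\{\phi<\infty\}$ and
parametrize geodesics on $[0,1]$ with constant speed. Given $u^\tau_0=u_0$ and a
time step $\tau>0$, the \emph{minimizing movement (MM) scheme} selects
\begin{equation}\label{eq:scheme}
 u^\tau_n\in\operatorname*{arg\,min}_{v\in\calX}
 \Big\{\frac{\sfd^2(u^\tau_{n-1},v)}{2\tau}+\phi(v)\Big\},\qquad n=1,2,\dots
\end{equation}
A \emph{geodesic interpolant} is a curve $u^\tau:[0,\infty)\to\calX$ that, during
$[(n{-}1)\tau,n\tau]$, runs with constant speed through some geodesic from
$u^\tau_{n-1}$ to $u^\tau_n$. We require only the following of $\phi$.

\begin{assumptionA}
The functional $\phi$ is lower semicontinuous and geodesically $\lambda$-convex
for some $\lambda\in\R$. The latter means that any $v,w\in\dom\phi$ are joined
by at least one geodesic $\gamma$ with
\begin{equation}\label{eq:convex}
 \phi(\gamma_s)-\phi(v)\le
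 s\Big(\phi(w)-\phi(v)-\frac\lambda2(1{-}s)\,\sfd^2(v,w)\Big)
 \quad\text{for all }s\in[0,1].
\end{equation}
\end{assumptionA}

\begin{definition}[EVI solutions]
A continuous curve $u:[0,T)\to\calX$ is an \emph{EVI$_\lambda$ solution} if, for
all $t\in(0,T)$, we have $u_t\in\dom\phi$ and
\begin{equation}\label{eq:EVI}
 \frac{\rmd^+}{\rmd t}\,\frac12\sfd^2(u_t,w)+\frac\lambda2\sfd^2(u_t,w)
 \le\phi(w)-\phi(u_t)\quad\text{for every observer }w\in\dom\phi .
\end{equation}
Here $\rmd^+/\rmd t$ is the upper right Dini derivative. The solution is
\emph{complete} if $T=\infty$.
\end{definition}

\begin{mainresult}
Let $(\calX,\sfd)$ be $(\calM(X),\HK)$ or $(\calP(X),\SHK)$, and let
$\phi:\calX\to(-\infty,\infty]$ satisfy Assumption~A.
\begin{enumerate}
\item[(i)] For every $u_0\in\dom\phi$ the MM scheme is solvable for all small
$\tau$. As $\tau\to0$, the geodesic interpolants converge locally uniformly on
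$[0,\infty)$ to a complete EVI$_\lambda$ solution, for any choice of minimizers
and geodesics.
\item[(ii)] For every $u_0\in\overline{\dom\phi}$ there is a complete
EVI$_\lambda$ solution starting at $u_0$, and every EVI$_\lambda$ solution
starting at $u_0$ is a restriction of it.
\end{enumerate}
\end{mainresult}

The main theorem of \cite{LaM26} is the case $\phi=\E$, with (i) stated for
initial densities bounded above and away from zero. Its proof follows the method
of Savar\'e \cite{Sav07}, which derives error estimates for the scheme from a
local-angle condition and the semiconcavity of $\sfd^2$. For $\HK$ and $\SHK$
these properties come from \cite{LaM19}, where semiconcavity requires two-sided
density bounds. A large part of \cite{LaM26} therefore propagates such bounds
through the scheme, using the optimal maps of \cite{LMS23} and the form
\eqref{eq:entropy} of the functional.

Two recent papers of Laschos return to the problem. In \cite{Las26a} he
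corrects four steps of this proof and extends the convergence to all data of
finite energy, keeping the same ingredients. In \cite{Las26b} he splits $\sfd^2$
into a semiconvex and a semiconcave part linked by an angle inequality. This
covers general functionals on $(\calM(X),\HK)$, provided that
$\operatorname{diam}X<\pi/2$.

All these arguments establish an approximate EVI for the discrete solutions, so
they need geometric estimates that are uniform along the scheme. We pass to the
limit first, by compactness. The geometry is then needed only along one locally
Lipschitz curve, at almost every time, and with no uniformity. It enters through
the inequality \eqref{eq:ICC}, which for $\HK$ follows from a Taylor expansion
of the cost function and the dual formula for the distance. As \eqref{eq:ICC}
involves only small distances, it carries over to $\SHK$ at once. We use no
result of \cite{LaM26,Las26a,Las26b} and nothing about the structure of
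geodesics or optimal maps.

Several ideas are taken from earlier work. Constructing a curve of maximal slope
and upgrading it to an EVI solution by first-order calculus is the route of
\cite[Ch.\,11]{AGS08} in the Wasserstein space. Related first-variation
arguments in metric spaces use tangent cones \cite{Lyt06} or the commutativity
condition of \cite{OhP17}. Lemmas \ref{le:EVI} and \ref{le:MM} are standard, see
\cite{MuS20} and \cite[Ch.\,2--3]{AGS08}. The perturbations \eqref{eq:T} were
used by Flei{\ss}ner \cite{Fle21}, and Lemma \ref{le:tangent} is a variant of her
description of tangent vectors \cite[Sec.\,3]{Fle23}, which is the $\HK$
analogue of \cite[Prop.\,8.4.6]{AGS08}. Bounding a metric speed by
Hamilton--Jacobi subsolutions is Kuwada's device, see \cite{GKO13}. We prove all
these lemmas below. What we have not found in the literature is the criterion
\eqref{eq:ICC}, the derivation of the EVI from it, and the Main Result for
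general functionals and arbitrary diameter.

Section \ref{se:HK} recalls the facts about the two distances that we use.
Section \ref{se:abstract} proves an existence theorem for metric spaces
satisfying \eqref{eq:ICC}. Section \ref{se:flows} verifies \eqref{eq:ICC} for
$\HK$ and $\SHK$ and concludes.

\section{The metric spaces $(\calM(X),\HK)$ and $(\calP(X),\SHK)$}
\label{se:HK}

We regard $\calM(X)$ as a subset of $\calM(\R^d)$. For $\zeta\in\Cc(\R^d)$ and
$\mu\in\calM(\R^d)$ we write
\[
 \langle\zeta,\mu\rangle=\int\zeta\dd\mu,\qquad
 \|\zeta\|_\mu^2=\int\big(|\nabla\zeta|^2+4\zeta^2\big)\dd\mu,\qquad
 \|\zeta\|_{\mathrm C^1}=\sup|\zeta|+\sup|\nabla\zeta| .
\]
For $x,y\in\R^d$ and $r,q\ge0$, the cone distance $\delta=\delta(x,r;y,q)$ is
given by
\[
 \delta^2=r^2+q^2-2rq\,c(x{-}y),\qquad c(z)=\cos\big(\min\{|z|,\pi\}\big).
\]
A \emph{plan} for $(\mu,\nu)$ is a finite nonnegative Borel measure $\Lambda$ in
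the variables $(x,r;y,q)$ with $x_\sharp(r^2\Lambda)=\mu$ and
$y_\sharp(q^2\Lambda)=\nu$. We need two of the equivalent definitions of $\HK$.
They are established in \cite[Sec.\,7--8]{LMS18} and restated in
\cite[Thm.\,2.2 and (1.2)]{LMS23}.

\begin{theorem}[Liero, Mielke, Savar\'e]\label{th:LMS}
$\HK$ is a distance on $\calM(\R^d)$ that metrizes weak convergence, and
\begin{align}
 \HK^2(\mu,\nu)&=\min\Big\{\int\delta^2\dd\Lambda\ \Big|\
   \Lambda\text{ is a plan for }(\mu,\nu)\Big\},\label{eq:cone}\\
 \tfrac12\HK^2(\mu,\nu)&=\sup_\xi\big\{\langle\xi_1,\nu\rangle
   -\langle\xi_0,\mu\rangle\big\}.\label{eq:dual}
\end{align}
The supremum runs over all $\xi\in\Cc([0,1]{\times}\R^d)$ with
$\partial_s\xi_s+\frac12|\nabla\xi_s|^2+2\xi_s^2\le0$.
\end{theorem}

The distance on $\calM(X)$ is the restriction of this one. By \cite{LaM19},
\begin{equation}\label{eq:SHK}
 \SHK(\mu,\nu)=2\arcsin\big(\tfrac12\HK(\mu,\nu)\big)
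\end{equation}
is a distance on $\calP(X)$. Since $X$ is compact and $\HK^2(0,\mu)=\mu(X)$,
closed balls are compact in both spaces.

We record some elementary bounds. With $\theta=\min\{|x{-}y|,\pi\}$ we have
$\delta^2\ge(r{-}q)^2+4rq\theta^2/\pi^2$. Hence
$\min\{r,q\}\,\theta\le\pi\delta/2$, and
\begin{equation}\label{eq:elementary}
 |r{-}q|\le\delta,\qquad q\theta\le5\delta .
\end{equation}
As $|\zeta(y){-}\zeta(x)|\le\|\zeta\|_{\mathrm C^1}\theta$, it follows that
$|q^2\zeta(y)-r^2\zeta(x)|\le6\|\zeta\|_{\mathrm C^1}(r{+}q)\delta$. Integrating
against an optimal plan, we obtain for $\mu,\nu\in\calM(X)$
\begin{equation}\label{eq:Lip}
 |\langle\zeta,\nu{-}\mu\rangle|\le6\|\zeta\|_{\mathrm C^1}
 \big(\sqrt{\mu(X)}+\sqrt{\nu(X)}\big)\,\HK(\mu,\nu).
\end{equation}

\section{Existence for EVI using infinitesimal concavity}
\label{se:abstract}

\subsection{The infinitesimal concavity condition (ICC)}

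A locally Lipschitz curve $u$ in a metric space has a metric speed
$|\dot u|(t)=\lim_{h\to0}\sfd(u_{t+h},u_t)/|h|$ at almost every $t$, see
\cite[Thm.\,1.1.2]{AGS08}.

\begin{definition}[Infinitesimal concavity]
A metric space $(\calX,\sfd)$ satisfies \emph{ICC} if every locally Lipschitz
curve $u:(0,\infty)\to\calX$ has the following property at almost every $t$. For
all $a,b>0$ and all families of points $v_s\in\calX$ with $\sfd(u_t,v_s)=O(s)$
as $s\downarrow0$,
\begin{equation}\label{eq:ICC}
\begin{aligned}
 \frac{\sfd^2(u_{t-as},v_s)-\sfd^2(u_t,v_s)}{a}
 &+\frac{\sfd^2(u_{t+bs},v_s)-\sfd^2(u_t,v_s)}{b}\\
 &\le(a{+}b)\,s^2\,|\dot u|^2(t)+o(s^2).
\end{aligned}
\end{equation}
\end{definition}

For a straight line in a Hilbert space, \eqref{eq:ICC} holds with equality and
without remainder. This is Stewart's identity of elementary geometry.

\begin{theorem}[Existence of EVI$_\lambda$ solutions]\label{th:abstract}
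Let $(\calX,\sfd)$ be a metric space that has compact closed balls and satisfies
ICC. Then statements (i) and (ii) of the Main Result hold for every $\phi$
satisfying Assumption~A.
\end{theorem}

The proof is given in Section \ref{su:proof}, after two lemmas that do not use
ICC. The other hypotheses of the theorem are in force throughout this section.

\subsection{Integral form and uniqueness}

\begin{lemma}[Properties of EVI solutions]\label{le:EVI}
(A) A continuous curve $u:[0,T)\to\calX$ with $u_t\in\dom\phi$ for $t>0$ is an
EVI$_\lambda$ solution if and only if, for all $w\in\dom\phi$ and $0<s<t<T$,
\begin{equation}\label{eq:EVI.int}
 \frac12\sfd^2(u_t,w)-\frac12\sfd^2(u_s,w)
 +\int_s^t\Big(\phi(u_r)-\phi(w)+\frac\lambda2\sfd^2(u_r,w)\Big)\dd r\le0 .
\end{equation}
(B) Two EVI$_\lambda$ solutions satisfy
$\sfd(u_t,v_t)\le\ee^{-\lambda t}\sfd(u_0,v_0)$.
\end{lemma}

\begin{proof}
(A) The integrand $F(r)$ in \eqref{eq:EVI.int} is lower semicontinuous. So
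dividing \eqref{eq:EVI.int} by $t-s$ and letting $t\downarrow s$ gives
\eqref{eq:EVI}. Conversely, assume \eqref{eq:EVI} and let $f\le F$ be continuous
on $[s,t]$. The continuous function $r\mapsto\frac12\sfd^2(u_r,w)+\int_s^rf$ has
nonpositive Dini derivative, so it is nonincreasing. Now let $f\uparrow F$.

(B) By (A), $\phi\circ u$ and $\phi\circ v$ are locally integrable on $(0,T)$.
For $t>0$ the function
$Q_h(t)=\int_t^{t+h}\!\int_t^{t+h}\sfd^2(u_r,v_{r'})\dd r\dd r'$ satisfies
\[
 Q_h'(t)=\int_t^{t+h}\!\big(\sfd^2(u_{t+h},v_r)-\sfd^2(u_t,v_r)
 +\sfd^2(u_r,v_{t+h})-\sfd^2(u_r,v_t)\big)\dd r\le-2\lambda Q_h(t).
\]
Here we applied \eqref{eq:EVI.int} to $u$ with observer $v_r$ and to $v$ with
observer $u_r$; the terms containing $\phi$ cancel. Thus $\ee^{2\lambda t}Q_h(t)$
is nonincreasing. Divide by $h^2$ and let $h\downarrow0$.
\end{proof}

\subsection{Estimates for the MM scheme}

\begin{lemma}[Limits of the scheme]\label{le:MM}
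Let $u_0\in\dom\phi$. The MM scheme is solvable for small $\tau$, and every
sequence of geodesic interpolants with $\tau\to0$ has a subsequence converging
locally uniformly on $[0,\infty)$ to a curve $u$ in $\dom\phi$. Moreover, there
is a locally bounded function $g:(0,\infty)\to[0,\infty)$, continuous outside a
countable set, such that for all $0<s<t$ and $w\in\dom\phi$
\begin{gather}
 \sfd(u_s,u_t)\le\int_s^tg\dd r,\qquad
 \phi(u_s)-\phi(u_t)\ge\int_s^tg^2\dd r,\label{eq:dissipation}\\
 \phi(u_t)-\phi(w)+\frac\lambda2\sfd^2(u_t,w)\le g(t)\,\sfd(u_t,w).
 \label{eq:slope}
\end{gather}
\end{lemma}

\begin{proof}
\step{Step 1. Solvability.}
The functional $\phi$ is bounded below on the compact unit ball around $u_0$.
For $w\in\dom\phi$ outside this ball, use \eqref{eq:convex} with $v=u_0$ and
$s=1/\sfd(u_0,w)$. This yields a constant $K\ge1+|\lambda|$ with
\begin{equation}\label{eq:lower}
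 \phi(u_0)-\phi(w)\le K\big(1+\sfd^2(u_0,w)\big)\quad\text{for all }w\in\calX .
\end{equation}
From now on let $\tau\le t_0:=1/(8K)$. Then the functional in \eqref{eq:scheme}
has compact sublevels, so minimizers exist.

\step{Step 2. Discrete inequalities.}
Put $g_n=\sfd(u^\tau_{n-1},u^\tau_n)/\tau$. Let $\gamma$ be a geodesic from
$u^\tau_n$ to $w\in\dom\phi$ satisfying \eqref{eq:convex}. By minimality,
\[
 \phi(u^\tau_n)-\phi(\gamma_s)\le
 \frac1{2\tau}\big(\sfd^2(u^\tau_{n-1},\gamma_s)-\tau^2g_n^2\big).
\]
The distance on the right is at most $\tau g_n+s\,\sfd(u^\tau_n,w)$, and it
equals $(1{-}s)\tau g_n$ if $w=u^\tau_{n-1}$. We insert \eqref{eq:convex},
divide by $s$ and let $s\downarrow0$. The two cases give
\begin{align}
 \phi(u^\tau_n)-\phi(w)+\tfrac\lambda2\sfd^2(u^\tau_n,w)
   &\le g_n\,\sfd(u^\tau_n,w),\label{eq:d.slope}\\
 \phi(u^\tau_{n-1})-\phi(u^\tau_n)
   &\ge\big(1+\tfrac{\lambda\tau}2\big)\tau g_n^2.\label{eq:d.diss}
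\end{align}
Combining \eqref{eq:d.slope} for $w=u^\tau_{n+1}$ with \eqref{eq:d.diss} for
$n+1$, we find $(1{+}\lambda\tau)g_{n+1}\le g_n$. Since
$1+\lambda\tau\ge\ee^{-2K\tau}$, the sequence $\ee^{-2Kn\tau}g_n$ is
nonincreasing.

\step{Step 3. Compactness.}
Let $N=\lceil t_0/\tau\rceil$ and $S=\sum_{n=1}^N\tau g_n^2$, so that
$\sfd^2(u_0,u^\tau_N)\le N\tau S\le2t_0S$. By \eqref{eq:d.diss} and
\eqref{eq:lower} we have $S/2\le K(1+2t_0S)$, that is, $S\le4K$. Together with
the monotonicity from Step~2, this gives
\[
 g^\tau(t):=g_{\lceil t/\tau\rceil}\le C_T\,t^{-1/2}\quad\text{for }0<t\le T,
\]
for every $T$, with $C_T$ independent of $\tau$. We also have
$\sfd(u^\tau(s),u^\tau(t))\le\int_s^tg^\tau\dd r$. By the theorems of
Arzel\`a--Ascoli and Helly, along a subsequence $u^\tau\to u$ locally uniformly
on $[0,\infty)$ and $g^\tau\to g$ pointwise on $(0,\infty)$, where
$\ee^{-2Kt}g(t)$ is nonincreasing.

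Fix $t>0$ and put $n=\lceil t/\tau\rceil$. Then $u^\tau_n\to u_t$, so
$\phi(u_t)\le\liminf\phi(u^\tau_n)\le\phi(u_0)$. Choosing $w=u_t$ in
\eqref{eq:d.slope} shows that in fact $\phi(u^\tau_n)\to\phi(u_t)$. We may
therefore pass to the limit in the distance bound, in sums of \eqref{eq:d.diss},
and in \eqref{eq:d.slope}. This proves \eqref{eq:dissipation} and
\eqref{eq:slope}.
\end{proof}

\subsection{Proof of Theorem \ref{th:abstract}}\label{su:proof}

We apply \eqref{eq:ICC} to the points of a geodesic from $u_t$ to the observer.
The forward term then controls the derivative of the distance, and the backward
term controls the energy.

\begin{proof}[Proof of Theorem \ref{th:abstract}]
\step{Step 1. Every limit curve is an EVI$_\lambda$ solution.}
Let $u$ and $g$ be as in Lemma \ref{le:MM}, and fix $w\in\dom\phi$. The curve
$u$ is locally Lipschitz on $(0,\infty)$. Hence, at almost every $t$, the
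property in ICC holds, $g$ is continuous, $|\dot u|(t)\le G:=g(t)$, and
$D:=\frac{\rmd}{\rmd t}\frac12\sfd^2(u_t,w)$ exists. Fix such a $t$ and set
\[
 L=\sfd(u_t,w),\qquad R=\phi(w)-\phi(u_t)-\frac\lambda2L^2 .
\]
We claim that $D\le R$. Let $\gamma$ be a geodesic from $u_t$ to $w$ satisfying
\eqref{eq:convex}. Fix $a,b>0$ and let $s\downarrow0$.

\emph{Forward term.} The triangle inequality through $\gamma_s$ and the
convexity of the square give
$\sfd^2(u_{t+bs},w)\le\frac1s\sfd^2(u_{t+bs},\gamma_s)+(1{-}s)L^2$. Therefore
\begin{equation}\label{eq:forward}
 \sfd^2(u_{t+bs},\gamma_s)-s^2L^2\ge s\big(\sfd^2(u_{t+bs},w)-L^2\big)
 =2bs^2D+o(s^2).
\end{equation}

\emph{Backward term.} Put $\varrho=\sfd(u_{t-as},\gamma_s)=O(s)$. We use
\eqref{eq:slope} at time $t-as$ with observer $\gamma_s$, and then
\eqref{eq:dissipation} and \eqref{eq:convex}. As $g$ is continuous at $t$,
\[
 G\varrho\ge\big(\phi(u_{t-as})-\phi(u_t)\big)
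 -\big(\phi(\gamma_s)-\phi(u_t)\big)+o(s)\ge asG^2-sR+o(s).
\]
Since $\varrho^2\ge2asG\varrho-a^2s^2G^2$, it follows that
\begin{equation}\label{eq:backward}
 \sfd^2(u_{t-as},\gamma_s)\ge a^2s^2G^2-2as^2R+o(s^2).
\end{equation}

Now insert \eqref{eq:forward} and \eqref{eq:backward} into \eqref{eq:ICC} with
$v_s=\gamma_s$, noting that $\sfd(u_t,\gamma_s)=sL$. After division by $s^2$,
the limit $s\downarrow0$ gives
\[
 aG^2-2R-\frac{L^2}a+2D\le(a{+}b)G^2,\qquad\text{that is,}\qquad
 2(D-R)\le\frac{L^2}a+bG^2 .
\]
Letting $a\to\infty$ and $b\to0$ proves the claim. Integrating $D\le R$ in time
yields \eqref{eq:EVI.int}, so $u$ is a complete EVI$_\lambda$ solution.

\step{Step 2. Convergence of the scheme.}
By Lemma \ref{le:EVI}(B), an EVI$_\lambda$ solution is determined by its initial
value. So all subsequential limits in Lemma \ref{le:MM} coincide. This proves
(i) and the uniqueness in (ii).

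\step{Step 3. Initial values in $\overline{\dom\phi}$.}
Let $u^k_0\in\dom\phi$ converge to $u_0$, and let $u^k$ be the corresponding
solutions. By Lemma \ref{le:EVI}(B) they converge locally uniformly to a
continuous curve $u$ starting at $u_0$. Since $\phi$ is lower semicontinuous and
bounded below on bounded sets, Fatou's lemma gives \eqref{eq:EVI.int} for $u$.
Finally, $\phi\circ u^k$ is nonincreasing on $(0,\infty)$ by
\eqref{eq:dissipation}. Hence
$\frac t2\phi(u^k_t)\le\int_{t/2}^t\phi(u^k_r)\dd r$, and the right-hand side is
bounded above uniformly in $k$ by \eqref{eq:EVI.int}. Thus $u_t\in\dom\phi$ for
all $t>0$, and $u$ is a complete EVI$_\lambda$ solution.
\end{proof}

\section{Infinitesimal concavity and EVI flows for $\HK$ and $\SHK$}
\label{se:flows}

\subsection{An expansion of $\HK^2$}

For $\zeta\in\Cc(\R^d)$ and $h\in\R$ we consider the transport-growth
perturbation
\begin{equation}\label{eq:T}
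 \sfT^\zeta_h\mu=(\mathrm{id}+h\nabla\zeta)_\sharp\big((1{+}2h\zeta)^2\mu\big)
 \in\calM(\R^d).
\end{equation}
It may move mass out of $X$. This is harmless, because we only measure distances
to it and never evaluate the functional on it.

\begin{lemma}[Expansion of the squared distance]\label{le:expansion}
For each $\zeta\in\Cc(\R^d)$ there is a constant $C_\zeta$ such that, for all
$\mu,\nu\in\calM(X)$ and all $h\in\R$ with $2|h|\sup|\zeta|\le1$,
\begin{equation}\label{eq:expansion}
\begin{aligned}
 \HK^2(\sfT^\zeta_h\mu,\nu)\le{}&\HK^2(\mu,\nu)
 -2h\langle\zeta,\nu{-}\mu\rangle+h^2\|\zeta\|_\mu^2\\
 &+C_\zeta|h|\big(\HK^2(\mu,\nu)+h^2\mu(X)\big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Below, $\zeta$ and $\nabla\zeta$ are evaluated at $x$ unless indicated, and the
constants in $O(\cdot)$ depend only on $\zeta$. Let $\Lambda$ be an optimal plan
for $(\mu,\nu)$. Replacing $(x,r)$ by $(x{+}h\nabla\zeta,(1{+}2h\zeta)r)$ turns
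it into a plan for $(\sfT^\zeta_h\mu,\nu)$. Hence
$\HK^2(\sfT^\zeta_h\mu,\nu)\le\int\delta_h^2\dd\Lambda$, where
\[
 \delta_h^2=(1{+}2h\zeta)^2r^2+q^2-2(1{+}2h\zeta)\,rq\,c(x{-}y{+}h\nabla\zeta).
\]
The function $c$ is $\mathrm C^1$. Its Hessian has the eigenvalues $-\cos|z|$
and $-\sin|z|/|z|$ for $|z|<\pi$ and vanishes for $|z|>\pi$, so $\nabla c$ is
$1$-Lipschitz. Therefore
\[
 c(x{-}y{+}h\nabla\zeta)\ge c(x{-}y)+hp-\tfrac12h^2|\nabla\zeta|^2,\qquad
 p:=\nabla c(x{-}y)\cdot\nabla\zeta
   =\frac{\sin\theta}{\theta}\,(y{-}x)\cdot\nabla\zeta .
\]
Using $1+2h\zeta\ge0$ and $2rq\,c(x{-}y)=r^2+q^2-\delta^2$, we obtain
$\delta_h^2\le\delta^2-2hA+h^2B$ with
\[
 A=(q^2{-}r^2{-}\delta^2)\zeta+rqp,\qquad
 B=4r^2\zeta^2+(1{+}2h\zeta)\,rq\,|\nabla\zeta|^2-4rqp\,\zeta .
\]
We have $p=O(\theta)$ and $p=\zeta(y)-\zeta(x)+O(\theta^2)$. This follows from
Taylor's formula if $\theta<\pi$, and it is trivial if $\theta=\pi$. By
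\eqref{eq:elementary} we deduce $qp=O(\delta)$ and
$rqp=q^2p+O(\delta^2)=q^2(\zeta(y){-}\zeta(x))+O(\delta^2)$. Consequently,
\[
 A=q^2\zeta(y)-r^2\zeta(x)+O(\delta^2),\qquad
 B=r^2\big(|\nabla\zeta|^2+4\zeta^2\big)+O\big(r\delta+|h|r^2\big).
\]
Since $h^2r\delta\le|h|(\delta^2+h^2r^2)$, integration against $\Lambda$ gives
\eqref{eq:expansion}.
\end{proof}

\subsection{ICC for $\HK$ and $\SHK$}

We use \eqref{eq:expansion} twice. With $\nu$ on a given curve, it shows that
the curve is close to one of the form \eqref{eq:T}. With $\nu$ an arbitrary
nearby measure, it then yields ICC.

\begin{lemma}[Approximate tangents]\label{le:tangent}
Let $\mu:(0,\infty)\to(\calM(X),\HK)$ be locally Lipschitz. At almost every $t$
the following holds. For each $\eps>0$ there is $\zeta\in\Cc(\R^d)$ with
\[
 \|\zeta\|_{\mu_t}\le|\dot\mu|(t)\qquad\text{and}\qquad
 \HK(\sfT^\zeta_h\mu_t,\mu_{t+h})\le\eps|h|\quad\text{for all small }|h|.
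\]
\end{lemma}

\begin{proof}
The space $\Cc(\R^d)$ is separable in the $\mathrm C^1$ norm. So, by
\eqref{eq:Lip}, there is a set of times of full measure at which $|\dot\mu|(t)$
exists and $\ell_t(\zeta):=\frac{\rmd}{\rmd t}\langle\zeta,\mu_t\rangle$ exists
for all $\zeta$ simultaneously. At these times, \eqref{eq:expansion} for the
pair $(\mu_t,\mu_{t+h})$ gives
\begin{equation}\label{eq:defect}
 0\le\limsup_{h\to0}\frac{\HK^2(\sfT^\zeta_h\mu_t,\mu_{t+h})}{h^2}
 \le|\dot\mu|^2(t)-\big(2\ell_t(\zeta)-\|\zeta\|^2_{\mu_t}\big).
\end{equation}
Thus $m(t):=\sup_\zeta\big(2\ell_t(\zeta)-\|\zeta\|_{\mu_t}^2\big)$ satisfies
$0\le m\le|\dot\mu|^2$. It is measurable, since countably many $\zeta$ suffice
in the supremum.

To prove the opposite inequality, let $\xi$ be admissible in \eqref{eq:dual} and
let $h>0$. The function $s\mapsto\langle\xi_s,\mu_{t+sh}\rangle$ is Lipschitz by
\eqref{eq:Lip}. At almost every $s\in[0,1]$ its derivative is
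\[
 \langle\partial_s\xi_s,\mu_{t+sh}\rangle+h\,\ell_{t+sh}(\xi_s)
 \le-\frac12\|\xi_s\|^2_{\mu_{t+sh}}+h\,\ell_{t+sh}(\xi_s)
 \le\frac{h^2}2\,m(t{+}sh),
\]
where the last step takes $\zeta=\xi_s/h$. Integrating in $s$ and maximizing
over $\xi$, we get $\HK^2(\mu_t,\mu_{t+h})\le h\int_t^{t+h}m\dd r$. Hence
$m(t)=|\dot\mu|^2(t)$ almost everywhere, by Lebesgue's differentiation theorem.

At such a time, choose $\zeta$ so that the right-hand side of \eqref{eq:defect}
is less than $\eps^2$. Replacing $\zeta$ by a scalar multiple that minimizes
this side, we may assume $\ell_t(\zeta)=\|\zeta\|^2_{\mu_t}$. Then
\eqref{eq:defect} gives both assertions.
\end{proof}

\begin{proposition}[Infinitesimal concavity]\label{pr:ICC}
The spaces $(\calM(X),\HK)$ and $(\calP(X),\SHK)$ satisfy ICC.
\end{proposition}

\begin{proof}
\step{The $\HK$ case.}
Let $\mu$ and $t$ be as in Lemma \ref{le:tangent}. Fix $a,b>0$ and measures
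$\nu_s$ with $\HK(\mu_t,\nu_s)=O(s)$, and let $h$ stand for $-as$ or $bs$. There
is a constant $M$ with $\HK(\mu_{t+h},\nu_s)\le Ms$ for small $s$. Given
$\eps>0$, take $\zeta$ from Lemma \ref{le:tangent}. The triangle inequality and
$\alpha^2-\beta^2\le2\alpha(\alpha{-}\beta)$ show that, for small $s$,
\[
 \HK^2(\mu_{t+h},\nu_s)\le\HK^2(\sfT^\zeta_h\mu_t,\nu_s)+2M\eps s|h| .
\]
By \eqref{eq:expansion} for the pair $(\mu_t,\nu_s)$, it follows that
\[
 \HK^2(\mu_{t+h},\nu_s)-\HK^2(\mu_t,\nu_s)\le
 -2h\langle\zeta,\nu_s{-}\mu_t\rangle+h^2|\dot\mu|^2(t)+2M\eps s|h|+O(s^3).
\]
Divide by $a$ for $h=-as$, divide by $b$ for $h=bs$, and add. The terms
$\langle\zeta,\nu_s{-}\mu_t\rangle$ cancel, so the left-hand side of
\eqref{eq:ICC} is at most
\[
 (a{+}b)s^2|\dot\mu|^2(t)+4M\eps s^2+O(s^3).
\]
Since $\eps$ is arbitrary and $M$ does not depend on it, \eqref{eq:ICC} follows.

\step{The $\SHK$ case.}
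By \eqref{eq:SHK} we have $\HK\le\SHK$ and $\SHK^2=\HK^2+O(\HK^4)$. A curve that
is locally Lipschitz for $\SHK$ is therefore locally Lipschitz for $\HK$, with
the same metric speed. All distances in \eqref{eq:ICC} are $O(s)$, so passing
from $\HK$ to $\SHK$ changes its left-hand side only by $O(s^4)$.
\end{proof}

\subsection{The Main Result}

\begin{proof}[Proof of the Main Result]
Both spaces have compact closed balls by Section \ref{se:HK}, and both satisfy
ICC by Proposition \ref{pr:ICC}. So Theorem \ref{th:abstract} applies.
\end{proof}

To recover the theorem of \cite{LaM26}, let $\E$ be as in \eqref{eq:entropy} and
geodesically $\lambda$-convex on either space. Convex integral functionals of
this form are lower semicontinuous under weak convergence, see
\cite[Thm.\,2.34]{AFP00}, so Assumption~A holds. If $\mu_0=\rho_0\Ld$ with
$0<\underline\rho_0\le\rho_0\le\overline\rho_0<\infty$, then $\E(\mu_0)<\infty$.
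Hence (i) gives the convergence of the geodesically interpolated scheme from
$\mu_0$ to a complete EVI$_\lambda$ solution, and (ii) gives the unique solution
from every point of $\overline{\dom\E}$.

\end{document}
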